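\documentclass[envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PrA}{\mathbf{PrA}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\restate}[2]{\par\medskip\noindent\textbf{Theorem \ref{#1}.} {\itshape #2}\par\medskip}

\newcommand{\TextA}{There are a recursive set $W\subseteq\NN$ and a sentence true in $(\NN,+,W)$ that implies $\PrA$ and every instance of induction in the language $\{+,W\}$.}
\newcommand{\TextB}{No consistent inductive extension of $\BA_k$, in any language, is finitely axiomatizable.}
\newcommand{\TextC}{Let $\TT$ be a consistent inductive extension of $\BA_k$.
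\begin{enumerate}[(a)]
\item If $\TT$ is decidable, then no finitely axiomatized subtheory of $\TT$ interprets $\BA_k$.
\item If $\TT$ is complete, then no finitely axiomatized subtheory of $\TT$ interprets $\TT$.
\end{enumerate}}

\begin{document}
\title{Induction and Finite Axiomatizability over Presburger and B\"uchi Arithmetics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A theory of natural numbers is inductive if it proves induction for all formulas of its language. By theorems of Ryll-Nardzewski and Montague, a consistent inductive theory that codes sequences is not finitely axiomatizable. We study what remains of this without coding. Over Presburger Arithmetic the statement fails: for a recursive set $W$, one sentence true in $(\NN,+,W)$ implies the whole induction scheme for $+$ and $W$. Over B\"uchi Arithmetic, which is still decidable, it holds for all extensions in all languages. We also prove the analogue of Visser's conjecture for every expansion of B\"uchi Arithmetic by finitely many relations: its true theory is not interpretable in any finite subtheory.
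\end{abstract}

\section{Introduction}

Consider a theory that contains Presburger Arithmetic $\PrA=\mathrm{Th}(\NN,+)$ and may have finitely many further symbols. We call it \emph{inductive} if it proves induction for every formula of its language. C.~Ryll-Nardzewski \cite{ryll} showed that no consistent inductive extension of Peano Arithmetic $\PA$ is finitely axiomatizable. R.~Montague \cite{montague} extended this to theories that can code finite sequences of their objects. Such theories are reflexive, and so they are not even interpretable in their finite subtheories \cite{hp}. These arguments depend on the coding of sequences.

A.~Visser conjectured that $\PrA$, which has no such coding, is also not interpretable in a finite subtheory. F.~Pakhomov and A.~Zapryagaev \cite{pz} proved this by showing that every self-interpretation of $\PrA$ is definably trivial. That rigidity property has since been studied for other theories \cite{ez,visser}. But a proof through rigidity depends on a detailed description of the definable sets of one structure. It leaves open the question behind the conjecture: does full induction rule out a finite axiomatization when sequences are not available?

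We show that over $\PrA$ it does not.

\begin{theorem}\label{A}\TextA\end{theorem}

Thus the property conjectured by Visser does not follow from induction and addition. Our second result is that a decidable base theory nevertheless suffices for the theorem of Ryll-Nardzewski. For $k\ge2$, \emph{B\"uchi Arithmetic} is $\BA_k=\mathrm{Th}(\NN,+,V_k)$, where $V_k(x)$ is the largest power of $k$ dividing $x$. It defines exactly the relations recognized by finite automata in base $k$ \cite{bhmv}.

\begin{theorem}\label{B}\TextB\end{theorem}

Since $\PA$ defines $V_k$ and proves $\BA_k$, this contains Ryll-Nardzewski's theorem. The point of the statement is that the additional symbols are arbitrary. For axiomatizations of $\BA_k$ itself see K.~Kovalyov \cite{kovalyov}.

The method of \cite{pz} does not apply to $\BA_k$: writing the digits at the even places only gives a self-interpretation that is not definably trivial (compare \cite{zap}). The conclusion of Visser's conjecture still holds, and for a large class of theories.

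\begin{theorem}\label{C}\TextC\end{theorem}

Part (b) applies to $\mathrm{Th}(\NN,+,V_k,P_1,\ldots,P_n)$ for arbitrary relations $P_1,\ldots,P_n$. Two questions are left open: whether the sentence in Theorem~\ref{A} can be chosen to axiomatize a complete theory, and whether completeness can be dropped in Theorem~\ref{C}(b).

The proof of Theorem~\ref{A} starts from the method of S.~Kleene \cite{kleene} and of W.~Craig and R.~Vaught \cite{cv}, which replaces a scheme by one axiom about a satisfaction predicate. That method does not give induction for the new predicate. We spread satisfaction over long chains of copies of initial segments, in which only neighbouring copies are linked. A fixed formula can follow the links for only boundedly many steps. Keeping auxiliary structure out of first-order reach is an idea familiar from the work of W.~Hanf \cite{hanf} and M.~Peretyat'kin \cite{per}. Here this structure must lie inside the numbers and satisfy induction itself. We place it on the powers of two, and treat these by an elimination argument in the style of A.~Semenov \cite{semenov}.

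Theorems~\ref{B} and~\ref{C} rest on a dichotomy. If some formula carries unboundedly much information between distant digits, a variant of Ryll-Nardzewski's initial segment argument applies. Otherwise, finitely many definable functions can produce periods involving only finitely many primes, much as in the Krohn--Rhodes theory of automata \cite{kr}. But $\BA_k$ counts modulo every prime.

Section 2 collects the standard facts that we use. Theorem~\ref{A} is proved in Section 3. Section 4 develops the dichotomy, and Section 5 derives Theorems~\ref{B} and~\ref{C}. The last two sections do not depend on Section 3.

\section{Preliminaries}

\subsection{Inductive Structures}

We regard $0$, $1$ and $<$ as defined from $+$. Definability allows parameters unless stated otherwise. For a tuple $\bar y$, the notation $\bar y<a$ means that all entries are below $a$. The words \emph{finite} and \emph{infinite} are used in the external sense.

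The models of $\PrA$ are the non-negative parts of discretely ordered abelian groups with division with remainder by each positive integer. Every Presburger formula is equivalent to a Boolean combination of linear inequalities and congruences, and Presburger-definable functions are piecewise linear \cite{hodges,pz}.

An expansion of a model of $\PrA$ is \emph{inductive} if it satisfies all instances of induction. Equivalently, each non-empty definable subset has a least element.

\begin{lemma}\label{ind}
Let $M$ be inductive, $b\in M$, and $Q=[0,b)^n$.
\begin{enumerate}[(a)]
\item A definable linear preorder on a non-empty definable subset of $Q$ has a least and a greatest element.
\item (Collection) If $\forall\bar x\in Q\,\exists y\,\varphi$, then $\exists c\,\forall\bar x\in Q\,\exists y<c\,\varphi$.
\item A non-empty definable family of subsets of $Q$ has a member minimal under inclusion.
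\end{enumerate}
\end{lemma}
\begin{proof}
Minimizing one coordinate at a time shows that induction holds along the lexicographic order of $Q$. Prove (a) and (b) for the tuples up to $q$, by induction on $q\in Q$. For (c), prove in the same way that among the characteristic functions of the members, restricted to the tuples up to $q$, there is a lexicographically least one.\qed
\end{proof}

\subsection{Substructures and Interpretations}

When taking substructures we replace functions by their graphs, and we include their totality in the sentence under consideration. Let $\Delta$ be a set of formulas, written with $\neg,\wedge,\exists$ and closed under subformulas. Suppose that a non-empty $K\subseteq M$ contains a witness for each formula $\exists y\,\psi\in\Delta$ with parameters from $K$ that is true in $M$. Then the formulas of $\Delta$ are absolute between $K$ and $M$. This is the \emph{Tarski--Vaught test}.

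Interpretations are understood as in \cite{pz}. They may be multi-dimensional and need not preserve equality. We use two further classical results.

\begin{theorem}[Composition \cite{fv}]\label{comp}
Consider ordered relational structures divided into an initial and a final part, such that no relation except the order connects the parts. Each formula $\theta(\bar x,\bar y)$, with $\bar x$ in the first part and $\bar y$ in the second, is uniformly equivalent to a Boolean combination of formulas about $\bar x$ in the first part and formulas about $\bar y$ in the second.
\end{theorem}

\begin{theorem}[Trakhtenbrot, see \cite{bgg}]\label{trakh}
In the language of one binary relation, no recursive set contains all valid sentences and consists only of sentences true in all finite structures.
\end{theorem}

\section{A Finitely Axiomatized Inductive Theory}

\subsection{Layers}

Let $X=([0,a),<,\sy{Add},U)$, with $a\ge8$, be a segment of a discretely ordered abelian group, equipped with the graph of addition and a unary predicate. For $t\in\NN$ let $H_t(X)$ be the set of binary trees of height at most $t$ with leaves from $X$:
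$$H_0(X)=X,\qquad H_{t+1}(X)=X\sqcup\{\pr{u,v}\mid u,v\in H_t(X)\}.$$
The elements of $X$ are called \emph{atoms}. For $t<a$ we equip $H_t(X)$ with the following relations.
\begin{itemize}
\item $\sy{Add}'$ and $U'$ are the relations $\sy{Add}$ and $U$ on the atoms. The predicate $\sy{Mark}$ holds only of the atom $t$. The relation $\sy{Pair}(u,v,w)$ means $w=\pr{u,v}$.
\item The order lists first the atoms in their order, and then the pairs lexicographically.
\item $\sy{Val}(v,z,x)$ holds iff $z$ is a pair $\pr{y,z'}$ and either $v=0$ and $x=y$, or $v=\pr{0,v'}$ and $\sy{Val}(v',z',x)$.
\item $\sy{Sat}(c,z)$ holds iff one of the following does:
\begin{itemize}
\item $c=\pr{i,\pr{v_1,\pr{v_2,v_3}}}$ with $i=0$, $1$ or $2$, and there are atoms $x_j$ with $\sy{Val}(v_j,z,x_j)$ that satisfy, respectively, $x_1<x_2$, $\sy{Add}'(x_1,x_2,x_3)$ or $U'(x_1)$;
\item $c=\pr{3,c'}$ and $\neg\sy{Sat}(c',z)$;
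\item $c=\pr{4,\pr{c',c''}}$, and both $\sy{Sat}(c',z)$ and $\sy{Sat}(c'',z)$;
\item $c=\pr{5,c'}$, and for some atom $x$ the pair $\pr{x,z}$ belongs to $H_t(X)$ and $\sy{Sat}(c',\pr{x,z})$.
\end{itemize}
\end{itemize}
The clauses for the order, $\sy{Val}$ and $\sy{Sat}$ are first-order. They have a unique solution, by recursion on height.

\begin{lemma}\label{layers}
\begin{enumerate}[(a)]
\item There is a first-order condition $\sy{Step}$ on two structures $K,K'$ and a map $j\colon K\to K'$ with the following property. For $K=H_t(X)$ and $t+1<a$, it holds iff $K'$ is isomorphic to $H_{t+1}(X)$ with $j$ corresponding to the inclusion.
\item For fixed $t$, the structure $H_t(X)$ is interpreted in $X$ uniformly in $X$, a tree being given by its shape and the tuple of its leaves.
\item There is a sentence $\sy{Min}$, true in $H_t(X)$ whenever $X$ is finite, with the following property. If $X$ is infinite and all $H_t(X)$ satisfy $\sy{Min}$, then each non-empty definable subset of $X$ has a least element.
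\end{enumerate}
\end{lemma}
\begin{proof}
(a) Atoms are definable as the elements that are not pairs. The condition says that $j$ is injective, preserves $\sy{Pair}$, and is an isomorphism between the sets of atoms for $<,\sy{Add}',U'$; that $\sy{Add}'$ and $U'$ hold only of atoms; that $\sy{Pair}$ in $K'$ is the graph of a bijection from $j(K)^2$ onto the non-atoms; that the mark moves to the next atom; and that $K'$ satisfies the recursive clauses.

(b) There are finitely many shapes. Unfold the recursive clauses at most $t+1$ times.

(c) Let $\sy{Min}$ say: for all $c,z$, if there is an atom $x$ such that $\pr{x,z}$ exists and $\sy{Sat}(c,\pr{x,z})$, then there is a least one. By induction on a formula $\varphi(x_0,\ldots,x_n)$ of $X$, there is a tree $c$ such that, for all large $t$, the formula $\varphi$ is equivalent to $\sy{Sat}(c,\pr{x_0,\pr{x_1,\ldots\pr{x_n,0}\ldots}})$ in $H_t(X)$. The claim follows.\qed
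\end{proof}

\subsection{The Axioms}

We first work in the language $\Lc=\{0,1,+,<,U,\pi\}$, where $U$ is a unary predicate and $\pi$ is a unary function. Let $\Lc_0=\Lc\setminus\{\pi\}$.

The predicate $U$ will code finitely many \emph{frame relations} on the powers of two. These are three unary relations $R,\sy{St},\sy{La}$, a binary relation $\sy{Link}$, and $\sy{Add}'$, $U'$, $\sy{Mark}$, $\sy{Pair}$, $\sy{Val}$, $\sy{Sat}$. Number by $0,\ldots,m-1$ the pairs consisting of a frame symbol and a pattern of equalities and inequalities between its arguments, giving $R$ the number $0$. The \emph{code} of $Q(\bar b)$ is $ms+i$, where $s$ is the sum of the distinct entries of $\bar b$ and $i$ is the number of $Q$ with the pattern of $\bar b$. On tuples of powers of two this coding is injective.

Formally, $R(b)$ abbreviates $U(mb)$, and the elements of $R$ are called \emph{positions}. For the other frame symbols, $Q(\bar b)$ abbreviates the statement that $\bar b$ consists of positions and the code of $Q(\bar b)$ is in $U$. So the frame relations are given by quantifier-free $\Lc_0$-formulas. Write $X_a$ for $([0,a),<,\sy{Add},U)$.

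\begin{definition}
The theory $\FF$ has the following finitely many axioms.
\begin{enumerate}[(F1),leftmargin=*]
\item The universe is the non-negative part of a discretely ordered abelian group with least positive element $1$.
\item The least position is $1$, and the position following $b$ is $2b$. For each $x>0$ there is a largest position $\lambda(x)\le x$. (We put $\lambda(0)=1$.)
\item Each element of $U$ is the code of some $Q(\bar b)$, where $\bar b$ consists of positions.
\item We have $8\in\sy{St}\subseteq\sy{La}\subseteq[8,\infty)$. For each position $b\ge8$, both $\sy{St}$ and $\sy{La}$ have a largest element $\le b$ and a least element $>b$. Thus $\sy{St}$ cuts the positions $\ge8$ into intervals, called \emph{stages}, and $\sy{La}$ cuts the stages into \emph{layers}. We name a stage by its first position, and call its first layer its \emph{base}.
\item $\sy{Link}$ leads only from a layer to the next layer of the same stage. The relations $\sy{Add}'$, $U'$, $\sy{Mark}$, $\sy{Pair}$, $\sy{Val}$, $\sy{Sat}$ hold only within layers. We view a layer as a structure with these six relations and the order of the universe.
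\item For each stage $a$, the map $\pi$ is an isomorphism from its base onto $H_0(X_a)$. Outside the bases $\pi$ is $0$.
\item A layer is the last of its stage iff its largest atom is marked. Otherwise $\sy{Link}$ is a map to the next layer that satisfies $\sy{Step}$.
\item Every layer satisfies $\sy{Min}$.
\end{enumerate}
\end{definition}

The structure $X_a$ does not include $\pi$. This omission is what makes the elimination in Section~\ref{elimsec} terminate.

\begin{lemma}\label{standard}
$\FF$ has a model $(\NN,+,U,\pi)$ with $U$ and $\pi$ recursive.
\end{lemma}
\begin{proof}
Let $R$ be the set of powers of two, and build the stages in order, starting at $8$. Suppose that the next stage starts at $a$. A code is at least as large as the entries of its tuple, so $X_a$ is already determined. Place $H_0(X_a),\ldots,H_{a-1}(X_a)$, in order, on the consecutive powers of two beginning with $a$. Link them by the inclusions, and define $\pi$ by (F6).\qed
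\end{proof}

From now on $M$ is an arbitrary model of $\FF$, and equivalence of formulas means equivalence in all such models. A layer is \emph{near} if finitely many layers precede it in its stage, and \emph{far} otherwise. By Lemma~\ref{layers}(a), the near layers of stage $a$ are copies of the structures $H_t(X_a)$, for $t\in\NN$ with $t<a$.

\begin{lemma}\label{bounded}
$M$ satisfies the least number principle for bounded $\Lc_0$-formulas. In particular, $M\models\PrA$.
\end{lemma}
\begin{proof}
On a bounded interval, such a formula defines a set definable in $X_a$, for a large enough stage $a$. If $X_a$ is infinite, apply Lemma~\ref{layers}(c). The finite case is trivial. To divide $x$ by $n$, take the least $y$ with $n(y+1)>x$.\qed
\end{proof}

It remains to pass from bounded $\Lc_0$-formulas to all $\Lc$-formulas.

\subsection{Formulas without $\pi$}

Let $\Bf$ be the structure on $R$ with the order, the frame relations, and predicates for all congruence classes modulo positive integers. A \emph{simple term} is a composition of $\lambda$ and functions definable without parameters from $+$. Below, $\bar g$ always denotes a tuple of simple terms that begin with $\lambda$. Their values are positions.

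\begin{lemma}\label{linear}
Let $P(\bar b,\bar y,\bar z)$ be a Presburger formula. For positions $a,\bar b$ with $\bar y<a\le\bar b$, it is equivalent to a Boolean combination of $\Bf$-formulas in $a,\bar b,\bar g(\bar z)$ and Presburger formulas in $a$, $\bar y$ and simple terms in $\bar z$.
\end{lemma}
\begin{proof}
For a congruence, distinguish cases on the residues of $\bar b$. It remains to treat inequalities
$$n_1b_1+\dots+n_rb_r+p(a,\bar y)+q(\bar z)>0,$$
where $p$ is an integer affine form and $q$ is an integer combination of simple terms. We use induction on $r$. Conditions $e\le2^je'$ on positions are $\Bf$-formulas, since doubling is the successor of $R$. So we may distinguish cases by such conditions. Assume that $n_1\neq0$ and that $b_1$ is the largest of the $b_i$.

Put $b'=\max(a,b_2,\ldots,b_r)$ and $e=\lambda(|q|)$. Choose a constant power of two $N\ge|n_1|+4$ such that $b_1>Nb'$ implies $|\sum_{i>1}n_ib_i+p|<b_1/2$. If $b_1\le Nb'$ or $e/N\le b_1\le Ne$, then $b_1$ is one of finitely many fixed rational multiples of $a$, of $e$, or of another $b_i$. Substituting this value and clearing denominators lowers $r$.

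Otherwise $b_1>Nb'$, and there are two possibilities. If $b_1>Ne$, then $|q|<2e<b_1/2$, and the sum has the sign of $n_1$. If $e>Nb_1$, then $|q|\ge e>(|n_1|+1)b_1$, and the sum has the sign of $q$.\qed
\end{proof}

\begin{lemma}\label{normal}
\begin{enumerate}[(a)]
\item Each $\Lc_0$-formula $\psi(\bar z)$ is equivalent to a Boolean combination of $\Bf$-formulas in $\bar g(\bar z)$ and Presburger formulas in simple terms.
\item For a stage $a$ and positions $\bar h$ with $\bar y<a\le\bar h$, each $\Lc_0$-formula $\psi(\bar h,\bar y,\bar z)$ is equivalent to a Boolean combination of $\Bf$-formulas in $a,\bar h,\bar g(\bar z)$ and $\Lc_0$-formulas in $a,\bar y,\bar z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Call such Boolean combinations \emph{basic}. Call a formula \emph{primitive} if it has the form $\exists\bar b\in R\,(P(\bar b,\bar z)\wedge\theta(\bar b))$, where $P$ is a Presburger formula and $\theta$ is a $\Bf$-formula. For a position $b$, the condition $b=\lambda(x)$ is Presburger. So, by naming the values of $\lambda$, we turn a basic formula into a disjunction of primitive ones.

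Conversely, each primitive formula is basic. Indeed, apply Lemma~\ref{linear} with $a=1$, pass to disjunctive normal form, and move the quantifiers onto the $\Bf$-formulas. Hence the two classes coincide. The first is closed under Boolean operations and the second under $\exists$. The formula $U(z)$ is a disjunction of primitive formulas by (F3).

(b) We may assume that $\psi$ is primitive, with quantified positions $\bar b$. Distinguish cases so that $\bar b$ splits into $\bar b^-<a$ and $\bar b^+\ge a$. No frame relation connects positions below $a$ with positions from $a$ on. By Theorem~\ref{comp}, $\theta$ is a Boolean combination of $\Bf$-formulas in $a,\bar b^-$ and $\Bf$-formulas in $a,\bar b^+$. Apply Lemma~\ref{linear} to $P$, with $\bar h,\bar b^+$ as the positions and $\bar y,\bar b^-$ as the numbers below $a$. In disjunctive normal form the quantifiers over $\bar b^+$ and over $\bar b^-$ now separate.\qed
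\end{proof}

\subsection{Elimination of Quantifiers over the Bases}\label{elimsec}

Fix $d\in\NN$. If $w$ lies in one of the first $d$ layers of a stage, let $\ell(w)$ list the elements of the base of that stage that correspond to the leaves of $w$, padded with zeros to length $2^d$. For all other $w$, let $\ell(w)$ consist of zeros. Let $\ell_a(w)$ be $\ell(w)$ if $w$ is in stage $a$, and the zero tuple otherwise. These maps are $\Lc_0$-definable by means of $\sy{Pair}$ and $\sy{Link}$. We apply them, and $\pi$, to tuples entrywise. In the statements below $d$ can always be increased.

\begin{lemma}\label{key}
For each $\Lc_0$-formula $\psi(\bar u,\bar y,\bar w,\bar z)$ there are $d$, terms $\bar g$ and an $\Lc_0$-formula $\psi^*$ with the following property. If $\bar u$ lies in the base of stage $a$, $\bar y<a$, and $\bar w$ consists of positions, then
$$\psi(\bar u,\bar y,\bar w,\bar z)\iff\psi^*\big(a,\pi\bar u,\bar y,\bar w,\bar z,\pi\ell_a(\bar w),\pi\ell_a(\bar g(\bar z))\big).$$
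\end{lemma}
\begin{proof}
Distinguish cases on which $w_i$ are below $a$. Apply Lemma~\ref{normal}(b), adding these $w_i$ to $\bar y$ and letting $\bar h$ consist of $\bar u$ and the other $w_i$. This reduces the claim to the case of a $\Bf$-formula $\theta(a,\bar u,\bar w)$, without $\bar y$ and $\bar z$. The terms $\bar g(\bar z)$ are afterwards substituted for some of the $w_i$.

Let $K_d$ be the substructure of $\Bf$ on the first $d$ layers of stage $a$, or on all its layers if there are fewer. Let $K=\bigcup_d K_d$.

\emph{Step 1.} We show that $\theta$ is equivalent to a Boolean combination of $\Lc_0$-formulas in $a,\bar w$ and statements ``$\bar w'$ lies in $K_d$ and $K_d\models\chi(\bar u,\bar w')$'', where $\bar w'$ is a subtuple of $\bar w$. By compactness, it suffices to show that two tuples agreeing on all these statements agree on $\theta$. We may take them to be $(a,\bar u,\bar w)$ and $(a,\bar u',\bar w)$ in one $\omega$-saturated $\Lc_0$-structure.

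Consider the finite partial maps on $R$ that are the identity outside $K$ and restrict to a partial elementary self-map of each $K_d$. One of them sends $(a,\bar u,\bar w)$ to $(a,\bar u',\bar w)$. They are partial isomorphisms of $\Bf$, because $K$ is convex and, by (F5), no frame relation connects $K$ with its complement. They also have the back-and-forth property. A new point outside $K$ is sent to itself. For a new point of $K$, we must match its types in all $K_d$ with $d$ large. These requirements are finitely satisfiable, since $K_d$ is definable without parameters in $K_{d'}$ for $d<d'$. So saturation applies. Hence the two tuples agree on $\theta$.

\emph{Step 2.} We show that, for fixed $d$, a copy of $K_d$ is $\Lc_0$-definable uniformly in $a$, an element $w$ being represented by its layer number, its shape and $\pi\ell(w)$. This proves the lemma, since the layer number and shape of each $w_i$ can be found by $\Lc_0$-formulas. We may exclude finitely many standard values of $a$, for which $K_d$ has bounded finite size and can be described by cases. For the order and the frame relations, use Lemma~\ref{layers}(b). It remains to treat congruence modulo a given $n$.

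Choose $q\ge1$ with $2^{2q}\equiv2^q\pmod n$, and assume $a\ge2^q$. For standard $a$ and a fixed shape, the number of predecessors of a tree in $H_t(X_a)$ is an integer polynomial in $a$ and the leaves, by induction on $t$. Its residue modulo $q$ therefore depends only on the shape and on the residues of $a$ and the leaves. Use the same rule to colour $H_t(X_a)$ by $0,\ldots,q-1$ for arbitrary $a$. The first element has colour $0$, and passing to the successor adds $1$ modulo $q$. Indeed, this is a Presburger statement about $a$ that holds in $\NN$.

The colouring is definable inside the layer from $<$, $\sy{Add}'$ and $\sy{Pair}$, and hence by a bounded $\Lc_0$-formula. Let $b$ be the first position of the layer. By (F2), $2^q$ divides $b$, so $2^qb\equiv b\pmod n$. Lemma~\ref{bounded} now shows that each position of colour $i$ in the layer is congruent to $2^ib$ modulo $n$. Finally, $b$ is $\Lc_0$-definable from $a$.\qed
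\end{proof}

\begin{definition}
An \emph{$n$-formula} is a formula $\exists b_1\ldots b_n\,\psi(\bar b,\pi\bar b,\bar z)$, where $\psi$ is an $\Lc_0$-formula. A set is \emph{$n$-definable} if it is defined by an $n$-formula with parameters.
\end{definition}

Up to equivalence, $n$-formulas are closed under disjunction, under $\exists$, and under conjunction with $\Lc_0$-formulas. So $n$-definable sets are closed under $\Lc_0$-definable images.

\begin{lemma}\label{descent}
Let $n\ge1$.
\begin{enumerate}[(a)]
\item Each $n$-formula $\varphi(\bar z)$ is equivalent to $\varphi'(\bar z,\pi\ell(\bar g(\bar z)))$, for some $d$, some $\bar g$, and some $(n-1)$-formula $\varphi'$.
\item An $n$-definable set contained in $\sy{La}$, or in one far layer, is $(n-1)$-definable.
\item An $n$-definable subset of a base is a union $Y_1\cup Y_2$, where $Y_1$ and $\pi[Y_2]$ are $(n-1)$-definable.
\end{enumerate}
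\end{lemma}
\begin{proof}
Consider $\exists\bar b\,\psi(\bar b,\pi\bar b,\bar y,\bar w,\bar z)$, where $\bar w$ ranges over positions. Split it into disjuncts according to which $b_i$ lie in bases, and which of these lie in the latest stage. If some $b_i$ is in no base, then $\pi b_i=0$, and the disjunct is an $(n-1)$-formula.

In every other disjunct $\bar b=(\bar u,\bar v)$, where $\bar u$ is non-empty and lies in the base of a stage $a$, and $\bar v<a$. Then $\pi\bar v<a$ too. Suppose that the disjunct also implies $\bar y<a$. Since $\pi$ maps the base onto $[0,a)$, Lemma~\ref{key} shows that the disjunct is equivalent to
\begin{equation}\label{star}
\begin{split}
\exists\bar v\,\exists a\,\exists\bar x\,\big[&\sy{St}(a)\wedge\bar v,\bar x,\bar y<a\\
&\wedge\psi^*\big(a,\bar x,\bar v,\pi\bar v,\bar y,\bar w,\bar z,\pi\ell_a(\bar w),\pi\ell_a(\bar g(\bar z))\big)\big].
\end{split}
\end{equation}
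Each $\pi\ell_a(\cdot)$ equals $\pi\ell(\cdot)$ or zero, according to an $\Lc_0$-condition. Thus \eqref{star} is a $|\bar v|$-formula in $\bar y,\bar w,\bar z,\pi\ell(\bar w),\pi\ell(\bar g(\bar z))$, and $|\bar v|<n$.

For (a), take $\bar y$ and $\bar w$ empty. For (b), let $w$ be the free variable and $\bar z$ the parameters. Then $\pi\ell(w)$ is zero, since $w$ is the atom $0$ of its layer or lies outside the first $d$ layers. The entries of $\pi\ell(\bar g(\bar z))$ are just new parameters.

For (c), let the set be defined by $\exists\bar b\,\psi(\bar b,\pi\bar b,w)$ and lie in the base of stage $a_0$. Let $Y_1$ consist of the $w$ that have a witness $\bar b$ with no entry in the base of a stage $\ge a_0$. Let $Y_2$ consist of those that have a witness with such an entry. For $Y_1$ we have $a<a_0$ in \eqref{star}. So $\ell_a(w)$ is zero, and we conclude as in (b).

The set $\pi[Y_2]$ is defined by an $(n+1)$-formula $\exists w\,\exists\bar b\,(y=\pi w\wedge\cdots)$. It implies that $y<a_0$ and that at least two of the quantified variables lie in bases of stages $\ge a_0$. Apply \eqref{star} with $y$ in the role of $\bar y$, the parameters as $\bar z$, and no $\bar w$. This introduces only new parameters. If just one variable was removed, some remaining variable lies in the base of a stage $\ge a_0$. We keep this condition as a conjunct and apply the reduction again. At most $n-1$ variables remain.\qed
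\end{proof}

\begin{corollary}\label{all}
Every $\Lc$-formula is equivalent to an $n$-formula, for some $n$.
\end{corollary}
\begin{proof}
Consider the formulas obtained from $\Lc_0$-formulas by substituting compositions of $\pi$ and parameter-free $\Lc_0$-definable functions. This class contains the atomic formulas and is closed under Boolean operations. Each member is an $n$-formula for some $n$, as we see by naming the arguments of $\pi$. Conversely, each $n$-formula is in the class, by Lemma~\ref{descent}(a) and induction on $n$. So the class is closed under $\exists$ as well.\qed
\end{proof}

\subsection{Full Induction}

\begin{proposition}\label{lnp}
Every non-empty bounded $n$-definable set $Y\subseteq M$ has a least and a greatest element.
\end{proposition}
\begin{proof}
We use induction on $n$. The two assertions are proved together and symmetrically, so we describe only the first.

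\emph{Case 1: $Y\subseteq R$.} We may discard the positions $1,2,4$. If $n=0$, then $Y$ is definable in $\Bf$, by Lemma~\ref{normal}(b) with $a=8$. Take a stage above $Y$ and all the parameters. By Theorem~\ref{comp}, $Y$ is definable in the part of $\Bf$ below this stage, and Lemma~\ref{bounded} applies.

Let $n\ge1$. The set of first positions of the layers that meet $Y$ is $n$-definable. By Lemma~\ref{descent}(b) and the induction hypothesis, it has a least element. So we may assume that $Y$ lies in one layer. If this layer is far, use Lemma~\ref{descent}(b) again. If it is a base, use Lemma~\ref{descent}(c) and the fact that $\pi$ is increasing on it. Any other near layer contains trees of finitely many shapes, and the trees of one shape are ordered lexicographically by their leaves. For each shape we minimize the leaves one at a time. This involves only $n$-definable subsets of the base.

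\emph{Case 2: $Y$ is arbitrary.} Suppose that $Y$ has no least element. Write its definition as in Lemma~\ref{descent}(a) if $n\ge1$, and as in Lemma~\ref{normal}(a) if $n=0$. Call a set \emph{thick} if it is coinitial in $Y$ and is the intersection of $Y$ with a Presburger-definable set. We find a thick set on which all the subterms $\lambda(t(x))$ of the simple terms in this definition are constant, working from the innermost subterms outwards.

Suppose that the subterms of $t$ beginning with $\lambda$ are constant on a thick set. On this set $t$ agrees with a piecewise linear function. So $t$ is monotone on a smaller thick set $Y'$. The image of $Y'$ under $\lambda(t(x))$ is a bounded $n$-definable set of positions, and by Case 1 it has both extreme elements. By monotonicity, $\lambda(t(x))$ is constant on $Y'\cap[0,x_0]$ for some $x_0\in Y'$. This set is thick.

After finitely many steps all these subterms are constant. The statement that they take their constant values is a Presburger condition on $x$, with parameters. Hence the final thick set is $(n-1)$-definable if $n\ge1$, and Presburger-definable if $n=0$. It therefore has a least element, which is also least in $Y$. This is a contradiction.\qed
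\end{proof}

\restate{A}{\TextA}
\begin{proof}
By Lemma~\ref{bounded}, Corollary~\ref{all} and Proposition~\ref{lnp}, the finite theory $\FF$ contains $\PrA$ and is inductive. It remains to merge $U$ and $\pi$. Put
$$W=\{2x\mid x\in U\}\cup\{2(b+\pi b)+1\mid b\text{ lies in a base}\}.$$
In a model of $\FF$, $U(x)$ is equivalent to $W(2x)$. For $b$ in a base, $\pi b$ is the unique $x<b$ with $W(2(b+x)+1)$. So $\FF$ is definitionally equivalent to a finite theory in the language $\{+,W\}$. In the model of Lemma~\ref{standard} the set $W$ is recursive.\qed
\end{proof}

\section{Narrow and Wide Models of B\"uchi Arithmetic}

\subsection{Bridges}

In this section $M$ is an inductive expansion of a model of $\BA_k$. Now the \emph{positions} are the powers of $k$. The digit of a number at a position is definable, and so is the number $x{\upharpoonright}[b,d)$ obtained by erasing the digits outside $[b,d)$. A \emph{word} is a tuple of numbers. It \emph{lies in} an interval if all its non-zero digits are at positions of that interval. A \emph{coded set} is a number with digits $0$ and $1$, identified with the set of positions of its ones. By induction, every bounded definable set of positions is coded.

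\begin{definition}
Fix a formula $\varphi(\bar x)$ without parameters. A \emph{bridge from $b$ to $d$} consists of positions $b\le d$ and a word $\bar z$ lying in $[b,d)$. It \emph{separates} words $\bar u,\bar u'<b$ if, for some $\bar y$ lying in $[d,\infty)$, exactly one of $\varphi(\bar u+\bar z+\bar y)$ and $\varphi(\bar u'+\bar z+\bar y)$ holds. Not being separated is an equivalence relation. The number of its classes is the \emph{width} of the bridge.
\end{definition}

An \emph{extension} of a bridge has the same $b$, an end $d'\ge d$, and the same digits in $[b,d)$. It can separate only pairs that the original bridge separates.

\begin{definition}
The formula $\varphi$ is \emph{narrow} if there is $r\in\NN$ such that for every $b$ there is $d>b$ for which all bridges from $b$ to $d$ have width at most $r$. The model $M$ is \emph{narrow} if all formulas are narrow in it, and \emph{wide} otherwise.
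\end{definition}

This depends only on $\mathrm{Th}(M)$. For example, $(\NN,+,V_k)$ is narrow, since the width is bounded by the number of states of an automaton.

\subsection{Wide Models}

\begin{lemma}\label{tests}
Let $M$ be wide and $\omega$-saturated. There are an infinite bounded definable set $S$ of words, a position $d_0$, and a formula $\theta(s,d,\bar y)$ with parameters such that the following holds. For all distinct $s,s'\in S$ and all positions $d\ge d_0$, some $\bar y$ lying in $[d,\infty)$ satisfies exactly one of $\theta(s,d,\bar y)$ and $\theta(s',d,\bar y)$.
\end{lemma}
\begin{proof}
Take a formula $\varphi$ that is not narrow. Call a bridge \emph{stable} if it has an extension to every later position that separates the same pairs. We first find, for each $n\in\NN$, a stable bridge of width at least $n$.

There is $b$ from which bridges of width at least $n$ lead to all later positions. By collection, one tuple $\bar u_1,\ldots,\bar u_n<b$ is pairwise separated by bridges from $b$ to all later positions. Indeed, otherwise each tuple would fail from some position on, and these positions could be bounded.

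Call a bridge from $b$ \emph{good} if it has extensions to all later positions that pairwise separate the $\bar u_i$. The bridge from $b$ to $b$ is good. By collection again, a good bridge has a good extension to every later position. By Lemma~\ref{ind}(c), some good bridge has a minimal set of separated pairs. Its good extensions separate the same pairs, so it is stable.

Stability is a first-order condition that does not mention $n$. By saturation, there is a stable bridge of infinite width. Let $d_0$ be its end, and let $S$ consist of the lexicographically least elements of its classes. For $d\ge d_0$, let $\bar z(d)$ be its least extension to $d$ that separates the same pairs. Take $\varphi(s+\bar z(d)+\bar y)$ for $\theta(s,d,\bar y)$.\qed
\end{proof}

Fix such $S$ and $\theta$, and order $S$ lexicographically. An \emph{experiment} is a pair $(D,\bar y)$, where $D$ is a coded set. Each $d\in D$ that has a successor $d^+$ in $D$ gives a \emph{test}, with the \emph{outcome}
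$$\{s\in S\mid\theta(s,d,\bar y{\upharpoonright}[d,d^+))\}.$$
An experiment \emph{resolves} $S_0\subseteq S$ if, for any two distinct elements of $S_0$, some outcome contains exactly one of them. Experiments will take the place of coded sequences.

\begin{proposition}\label{wide}
If $M$ is wide, then every sentence $A$ true in $M$ has a model that is not an inductive expansion of a model of $\BA_k$.
\end{proposition}
\begin{proof}
We may assume that $M$ is $\omega$-saturated. Let $\Delta$ be a finite set, closed under subformulas, that contains $A$, $\theta$, and the definitions of $S$, the order, positions, digits and restriction. Let it also contain the formula in $s,s',d$ asserting the existence of $\bar y$ in Lemma~\ref{tests}. Parameters are treated as free variables, and we increase $d_0$ so that it exceeds them and bounds $S$.

For a position $d$, let $G(d)$ be the least position $e>d$ such that each true formula $\exists\bar y\,\psi\in\Delta$ with parameters $\le d$ has a witness $\bar y<e$. It exists by collection. Put $d_{j+1}=G(d_j)$ and
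$$I=\{x\in M\mid x<d_j\text{ for some }j\in\NN\}.$$
By the Tarski--Vaught test, the formulas of $\Delta$ are absolute between $I$ and $M$. In particular $I\models A$. Since $I$ is an initial segment, formulas built from $\Delta$ by Boolean operations and bounded quantifiers are absolute too. The graph of $G$ is given by such a formula.

Call an experiment \emph{regular} if $\min D=d_0$ and $d^+=G(d)$ throughout $D$. A regular experiment that belongs to $I$ has $D=\{d_0,\ldots,d_j\}$ for some $j\in\NN$. So it resolves only sets with at most $2^j$ elements. Conversely, each finite $S_0\subseteq S$ is resolved by a regular experiment in $I$. Indeed, list the pairs from $S_0$, distinguish the $j$-th pair by a word lying in $[d_j,d_{j+1})$, and add these words.

Thus $s\in S$ has infinitely many predecessors in $S$ iff no regular experiment in $I$ resolves the set of its predecessors. So the set of such $s$ is definable in $I$. It contains $\max S$. It has no least element, because each of its elements has an immediate predecessor in $S$, by Lemma~\ref{ind}(a) in $M$. Hence Lemma~\ref{ind}(a) fails in $I$.\qed
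\end{proof}

\begin{proposition}\label{undec}
If $M$ is wide, then every theory in its language that is true in $M$ is undecidable.
\end{proposition}
\begin{proof}
Again let $M$ be $\omega$-saturated. Given $n$, let $S_0$ consist of the first $2^n$ elements of $S$. It is definable uniformly from its last element. Call a subset of $S_0$ \emph{recurrent} if it is the intersection of $S_0$ with the outcome of a test at arbitrarily large positions. Beyond some position only recurrent subsets occur. By Lemma~\ref{tests} they distinguish all elements of $S_0$, so there are at least $n$ of them. Every finite sequence of recurrent subsets is produced by some experiment: place each test above the digits used by the previous one.

Take a directed graph on $n$ vertices, and name the vertices by distinct recurrent subsets. Form an experiment that lists all the vertices, and then lists each edge as two consecutive tests. Mark the first test of each edge by a further coded set. The graph is recovered by identifying tests whose outcomes agree on $S_0$ and reading the edges from the marks. Thus one fixed system of formulas interprets every finite graph in $M$, for suitable parameters.

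Let $\TT$ be true in $M$. Consider the sentences that, provably in $\TT$, hold in the interpreted graph for all parameters that define a graph. They include all valid sentences, and they are true in all finite graphs. By Theorem~\ref{trakh}, $\TT$ is undecidable.\qed
\end{proof}

\subsection{Narrow Models}

The \emph{trace} of a word on a set $J$ of positions is the family of its digits at the positions of $J$.

\begin{lemma}\label{trace}
Let $M$ be narrow, and let $f(\bar x)$ be a function definable without parameters. There are $r\in\NN$ and a function $h$ on positions, definable without parameters and with $h(b)>b$, such that the following holds in every elementary extension of $M$. Let $(c_i)_{i\in\ZZ}$ be positions with $h(c_i)\le c_{i+1}$, and let $J$ be their convex hull. Then the trace of $\bar x$ on $J$ leaves at most $r$ possibilities for the trace of $f(\bar x)$ on $J$.
\end{lemma}
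\begin{proof}
Let $\varphi(\bar x,w)$ say that each non-zero digit of $w$ equals the digit of $f(\bar x)$ at the same position. Let $r_0$ witness that $\varphi$ is narrow, and let $h(b)$ be the least suitable $d>b$.

Suppose that $\bar x_1,\ldots,\bar x_n$ have the same trace on $J$ and their images have distinct traces. For some $l\in\NN$, the images already differ pairwise on $[c_{-l},c_l)$. Write $\bar x_i=\bar u_i+\bar z+\bar v_i$, where $\bar u_i<c_{-l-1}$, the common part $\bar z$ lies in $[c_{-l-1},c_{l+1})$, and $\bar v_i$ lies in $[c_{l+1},\infty)$.

The restriction of $(\bar z,0)$ to $[c_{-l-1},c_{-l})$ is a bridge of width at most $r_0$. It divides the words $(\bar u_i,0)$ into at most $r_0$ classes. The restriction to $[c_l,c_{l+1})$ divides all words below $c_l$ into at most $r_0$ classes. Classify the words $(\bar v_i,0)$ by the set of these latter classes on which they make $\varphi$ true. This gives at most $2^{r_0}$ kinds.

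If $i$ and $j$ agree in both classifications, then for every $w$ lying in $[c_{-l},c_l)$,
$$\varphi(\bar u_i+\bar z+\bar v_i,w)\iff\varphi(\bar u_j+\bar z+\bar v_i,w)\iff\varphi(\bar u_j+\bar z+\bar v_j,w).$$
So $f(\bar x_i)$ and $f(\bar x_j)$ agree on $[c_{-l},c_l)$, and $i=j$. Hence $n\le r_02^{r_0}$.\qed
\end{proof}

For coded sets, let $\sy{Next}(X,Y,Y')$ say that whenever $c<c'$ are consecutive elements of $X$ and $c\in Y$, we have $c'\in Y'$. For a definable set $C$ of positions and $p\ge2$, let $\sy{Cyc}_p(C)$ be the following sentence:
\begin{quote}
Every coded set $X\subseteq C$ is a disjoint union of coded sets $Y_0,\ldots,Y_{p-1}$ such that $\sy{Next}(X,Y_i,Y_{i+1\bmod p})$ for all $i$.
\end{quote}
We write it with additional existential variables for the partial unions. Then its matrix uses only three formulas, which do not depend on $p$: ``$X$ is a coded subset of $C$'', ``$Z'$ is the disjoint union of $Z$ and $Y$'', and $\sy{Next}$. When $C$ is the set of all positions, $\BA_k$ proves $\sy{Cyc}_p(C)$ for every $p$.

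\begin{proposition}\label{narrow}
Let $M$ be narrow, let $C$ be an unbounded set of positions definable without parameters, and let $A$ be a sentence true in $M$. Then $A\nvdash\sy{Cyc}_p(C)$ for all sufficiently large primes $p$.
\end{proposition}
\begin{proof}
Let $\Delta$ consist of the subformulas of $A$ and of the three formulas above. For each $\exists y\,\psi(\bar x,y)\in\Delta$, take the function that gives the least witness, or $0$ if there is none. Choose $r$ and $h$ that satisfy Lemma~\ref{trace} for all these finitely many functions.

Since $C$ is unbounded, it contains an infinite sequence with $h(c_i)\le c_{i+1}$. By Ramsey's theorem and compactness, an elementary extension of $M$ contains an indiscernible such sequence $(c_i)_{i\in\ZZ}$. Replace $M$ by an $\aleph_1$-saturated, strongly $\aleph_1$-homogeneous extension of this kind. By homogeneity, there is an automorphism $\alpha$ with $\alpha(c_i)=c_{i+1}$ for all $i$. By saturation, there is a coded set $X\subseteq C$ in which $c_i,c_{i+1}$ are consecutive elements for all $i$.

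The automorphism $\alpha$ preserves the convex hull $J$ of the $c_i$, so it acts on traces on $J$. Let $K$ be the set of elements whose trace is fixed by $\alpha^{(r!)^n}$ for some $n\in\NN$. Then $X\in K$.

The set $K$ is closed under each witness function $f$. Indeed, let $\beta=\alpha^{(r!)^n}$ fix the trace of $\bar x$. Then $\beta$ permutes the traces of the elements $f(\bar x')$, where $\bar x'$ has the same trace as $\bar x$. There are at most $r$ of these traces, so $\beta^{r!}$ fixes all of them.

By the Tarski--Vaught test, $\Delta$ is absolute between $K$ and $M$, and $K\models A$. Suppose that $K\models\sy{Cyc}_p(C)$. Then there are $Y_0,\ldots,Y_{p-1}\in K$ that form a partition of $X$ as required, also in $M$. The indices $i$ with $c_i\in Y_0$ form one residue class modulo $p$. So $\alpha^q$ fixes the trace of $Y_0$ only if $p$ divides $q$. For a prime $p>r$, this contradicts $Y_0\in K$.\qed
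\end{proof}

\section{Visser's Conjecture over B\"uchi Arithmetic}

\restate{B}{\TextB}
\begin{proof}
Suppose that a sentence $A$ axiomatizes such a theory, and let $M\models A$. If $M$ is wide, this contradicts Proposition~\ref{wide}. If $M$ is narrow, apply Proposition~\ref{narrow} to the set $C$ of all positions. It shows that $A$ fails to prove a theorem of $\BA_k$.\qed
\end{proof}

\restate{C}{\TextC}
\begin{proof}
(a) Let $M\models\TT$. By Proposition~\ref{undec}, $M$ is narrow. Suppose that $\iota$ is an $m$-dimensional interpretation of $\BA_k$ in a sentence $A$ provable in $\TT$. We transfer counting modulo $p$ from the internal model back to $M$.

For each large enough position $c$ of $M$, some internal position has a representative in $[0,c)^m$. By Lemma~\ref{ind}(a), there is an internally largest such position $g(c)$. The function $g$ is non-decreasing. It is not eventually constant, because there is no largest internal position. Let $C$ be the set of positions at which $g$ takes a new value. Then $C$ is unbounded and definable without parameters, and $g$ is strictly increasing on $C$.

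Let $X\subseteq C$ be a coded set. By induction in $M$, adjoining one element at a time, there is an internal coded set $X^*$ whose elements are exactly the $g(c)$ with $c\in X$. For an internal coded set $Y$, let $v_X(Y)$ be the coded set $\{c\in X\mid g(c)\in Y\}$. Then:
\begin{itemize}
\item $v_X(X^*)=X$;
\item $v_X$ takes internal disjoint unions to disjoint unions;
\item if $\sy{Next}(X^*,Y,Y')$ holds internally, then $\sy{Next}(X,v_X(Y),v_X(Y'))$.
\end{itemize}
Let the sentence $A'$ say that for every coded $X\subseteq C$ the map $v_X$ is well defined and some internal coded set $X^*$ has these three properties. It is true in $M$.

For every $p$, the sentence $A$ proves that each internal coded set has a cyclic partition into $p$ parts. Applying $v_X$ to such a partition of $X^*$, we obtain $A\wedge A'\vdash\sy{Cyc}_p(C)$ for all $p$. This contradicts Proposition~\ref{narrow}.

(b) Suppose that $\iota$ interprets $\TT$ in a sentence $A$ provable in $\TT$. The set $\{\varphi\mid A\vdash\varphi^\iota\}$ is a consistent recursively enumerable theory containing $\TT$. Since $\TT$ is complete, the two theories coincide, and $\TT$ is decidable. This contradicts (a).\qed
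\end{proof}

\end{document}
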